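\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\jj}{\mathbb{J}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Hartogs and Liouville theorems\\ for orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
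We classify the orthogonal complex structures on the complement in $S^4$ of an arbitrary Cantor set or quasicircle. They are conformally constant, unless the set removed is a round circle. Such Cantor sets may have positive volume, and such curves may have dimension arbitrarily close to $4$. We also prove a Hartogs theorem: a structure given near a closed hypersurface continues, with finitely many values, over one of the two sides, unless it arises from a slice regular function of a quaternion variable.
\end{abstract}

\section{Introduction}

A complex structure compatible with the Euclidean metric of $\rr^4$ satisfies a non-linear, conformally invariant version of the Cauchy--Riemann equations in two variables. Local solutions abound, whereas global ones are very scarce. This paper concerns the closed subsets of $S^4=\hh\cup\{\infty\}$ on which a solution can be singular.

\begin{defin}
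An \emph{orthogonal complex structure}, or \emph{OCS}, on a domain $\Omega\subset S^4$ is an integrable almost complex structure $J$ of class $C^1$ that is orthogonal for the round metric and induces the given orientation.
\end{defin}

There are two basic examples. Left multiplication by an element of the sphere $\s$ of unit imaginary quaternions is an OCS on $\hh$, and its images under conformal maps are called \emph{conformally constant}. Left multiplication by $\mathrm{Im}\,q/|\mathrm{Im}\,q|$ at the point $q$ is an OCS $\jj$ on $\hh\setminus\rr$. We call an OCS \emph{standard} if it is the restriction of a conformally constant one, or of a conformal image of $\pm\jj$.

Wood \cite{Wood} showed that an OCS on the whole of $\hh$ is constant. Salamon and Viaclovsky went further.

\begin{thm}[\cite{SV}]\label{SV}
Let $J$ be an OCS on $S^4\setminus\Lambda$, with $\Lambda$ closed. If $\mathcal H^1(\Lambda)=0$ then $J$ is conformally constant. If $\Lambda$ is a round circle then $J$ is standard.
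\end{thm}

Gentili, Salamon and Stoppato \cite{GSS} raised the problem of existence and classification for other closed sets. They showed that the complement of a parabola is not the maximal domain of any OCS. The proofs of all these results extend the graph of $J$, which is a complex surface in the twistor space $\cp^3$, across the fibres over $\Lambda$. This requires the union of those fibres to have small measure, or to lie in an algebraic surface known in advance.

We shall replace such hypotheses by ones that are invariant under homeomorphisms or quasiconformal maps. Throughout, $\dim\Lambda$ denotes \emph{topological} dimension, and $\overline{\dim}_B$ upper box dimension. If $\dim\Lambda\le2$ then $\Lambda$ separates no connected open set, and an OCS on $S^4\setminus\Lambda$ has a unique maximal extension. The complement of the domain of this extension is the \emph{singular set}.

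\begin{thm}\label{main}
Let $J$ be a non-standard OCS whose singular set $\Lambda$ satisfies $\dim\Lambda\le1$. Then
\begin{enumerate}
\item $\Lambda$ is connected;
\item $\overline{\dim}_B\,h(U\cap\Lambda)\ge2$ for every quasiconformal homeomorphism $h$ of $S^4$ and every open set $U$ that meets $\Lambda$.
\end{enumerate}
\end{thm}

A \emph{quasicircle} is the image of a round circle under a quasiconformal homeomorphism of $S^4$. Its Hausdorff dimension can be arbitrarily close to $4$ \cite{GV}. The singular set of a non-standard OCS has more than one point by Wood's theorem, and that of a standard one is a point or a round circle. Hence we have

\begin{cor}\label{liou}
Let $J$ be an OCS on $S^4\setminus\Lambda$, with $\Lambda$ closed.
\begin{enumerate}
\item If $\Lambda$ is totally disconnected then $J$ is conformally constant.
\item If $\Lambda$ is a quasicircle then either $J$ is conformally constant, or $\Lambda$ is a round circle and $J$ is conformally equivalent to $\pm\jj$.
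\end{enumerate}
\end{cor}

Sets of zero length are totally disconnected, so Corollary~\ref{liou} contains Theorem~\ref{SV}. The non-existence result for the parabola is an instance of Theorem~\ref{main} with $h$ the identity.

The other discovery of \cite{GSS} is that injective slice regular functions map $\jj$ to new orthogonal complex structures, whose graphs are swept out by lines. We say that $J$ is \emph{ruled} if each point of its graph lies on a germ of a line contained in the graph. By \cite[Remark 5.10]{GSS}, a ruled OCS is conformally equivalent, on some open set, to one induced by a slice regular function. It turns out that these structures account for every failure of the Hartogs phenomenon.

\begin{thm}\label{hartogs}
Let $J$ be an OCS that is not ruled.
\begin{enumerate}
\item Suppose that $J$ is defined on a collar of a compact connected smooth hypersurface $M\subset S^4$. Then the graph of $J|_M$ bounds a positive holomorphic chain in $\cp^3$, which continues $J$ as a finitely-valued OCS over one of the two components of $S^4\setminus M$.
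\item Suppose that $J$ is defined outside a closed set of topological dimension at most $2$. Then its singular set is connected.
\end{enumerate}
\end{thm}

A finitely-valued OCS over an open set $U$ means a closed analytic surface in the part of $\cp^3$ lying over $U$. Nothing is assumed about the Levi form or the topology of $M$. In $\cc^n$, a maximally complex cycle of dimension at least $3$ always bounds \cite{HL}. This is false in projective space, where the known criteria \cite{DH,HL2} impose further conditions on the cycle. Example~\ref{cantor} shows that ruled structures must be excluded from the second statement.

In section~\ref{continuation} we continue the graph of $J$ to a complex surface that is Stein outside a curve. Section~\ref{pluri} produces pluriharmonic functions from the ends of this surface. That idea is due, for complete K\"ahler manifolds, to Gromov \cite{Gromov}, Li \cite{Li} and Napier--Ramachandran \cite{NR}. Our metric is incomplete, and we use a boundary integral of the kind familiar from \cite{KR} instead. In section~\ref{alternative}, a Chern class computation special to twistor graphs shows that the resulting foliation consists of lines, and this proves Theorem~\ref{hartogs}.

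Section~\ref{families} deals with graphs that contain many algebraic curves. Section~\ref{quasi} completes the proof of Theorem~\ref{main}. The functions of finite energy used there are modelled on the relation between $\ell_p$-cohomology and conformal dimension found by Pansu and by Bourdon--Pajot \cite{BP}.

\section{Continuation of a twistor graph}\label{continuation}

The twistor projection $\pi\colon\cp^3\to S^4$ has fibre
\begin{equation}\label{fibre}
Z_2=w_1Z_0-\bar w_2Z_1,\qquad Z_3=w_2Z_0+\bar w_1Z_1
\end{equation}
over $w_1+w_2j\in\hh$. The fibres $L_x=\pi^{-1}(x)$, or \emph{twistor lines}, are the lines preserved by the antilinear map $j(Z)=(-\bar Z_1,\bar Z_0,-\bar Z_3,\bar Z_2)$. We write $\omega$ for the Fubini--Study form and its pullbacks, scaled so that $\pi$ is a Riemannian submersion.

We use the following facts from \cite{SV}. The graph of an OCS $J$ on a domain $\Omega$ is a connected closed complex submanifold $\sS$ of $\pi^{-1}(\Omega)$, and every section with complex image is an OCS. The graph of $-J$ is $j\sS$. The structure is standard if and only if $\sS$ lies in a plane or in a non-singular $j$-invariant quadric. In particular, standard structures are ruled.

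The normal bundle of $\sS$ is isomorphic to the vertical tangent bundle of $\pi$. The latter has degree $2$ on a line, so it is topologically $\sO(2)$. By adjunction,
\begin{equation}\label{chern}
c_1\big(K_\sS\otimes\sO(2)\big)=0.
\end{equation}

\begin{lem}\label{propagate}
Let $P$ be a connected complex surface immersed in $\cp^3$. If $P$ contains germs of uncountably many lines, then it contains a germ of a line through each of its points.
\end{lem}

\begin{proof}
The directions whose tangent line has contact of infinite order with $P$ form an analytic subset of $\mathbb P(TP)$. Its image in $P$ is analytic by Remmert's theorem. If the image had dimension at most one, it would contain germs of only countably many lines.
\end{proof}

\begin{defin}
A connected complex surface $Y$ is \emph{almost Stein} if $Y\setminus R$ is Stein for some closed set $R$ of $\sigma$-finite $\mathcal H^2$ measure.
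\end{defin}

This property passes to connected coverings, since coverings of Stein manifolds are Stein. It passes to components of $\{|v|<c\}$ when $v$ is pluriharmonic. It also survives the removal of a closed discrete set, because such a subset of a Stein manifold lies in the zero set of a non-zero holomorphic function.

Given a K\"ahler metric on $Y$, let $W(Y)$ be the closure of $C_c^\infty(Y)$ for the norm $\|\psi\|+\|d\psi\|$, where $\|\cdot\|$ is the $L^2$ norm. Sets of $\sigma$-finite $\mathcal H^2$ measure have zero capacity \cite[\S4.7]{EG}, so $C_c^\infty(Y\setminus R)$ is dense in $W(Y)$.

Choose unitary homogeneous coordinates $X_0,\dots,X_3$ and put $z=(X_1/X_0,X_2/X_0)$. Let $R\subset\sS$ be the set where $X_0=0$ or $z$ fails to be a local coordinate. For generic coordinates, $R$ is a curve, possibly empty. Near each point of $\sS\setminus R$, the function $X_3/X_0$ is a holomorphic function of $z$. Let $Y_0$ be the component of the sheaf of holomorphic functions on $\cc^2$ that contains these germs. Then $\sS\setminus R$ is an open subset of $Y_0$, and its inclusion in $\cp^3$ extends to an immersion $F$ of $Y_0$.

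The Riemann domain $z\colon Y_0\to\cc^2$ is a domain of existence. By the theorems of Cartan--Thullen and Oka \cite[\S5.4]{Hor}, it is Stein and $-\log\delta$ is plurisubharmonic, where $\delta$ is its boundary distance.

\begin{lem}\label{Y}
The union $Y$ of $\sS$ and $Y_0$ along $\sS\setminus R$ is an almost Stein surface, with a holomorphic immersion $F\colon Y\to\cp^3$. If $F$ maps a neighbourhood of $y\in Y$ into $\sS$, then $y\in\sS$.
\end{lem}

\begin{proof}
We must check that $Y$ is Hausdorff. Suppose that a sequence in $\sS\setminus R$ converges both to $x\in\sS$ and to $y\in Y_0$. Small pieces of $\sS$ at $x$ and of $Y_0$ at $y$ are connected closed submanifolds of a ball about $x=F(y)$. They share an open set, so they coincide. Hence $x\notin R$ and $x=y$. The last assertion holds because a point of $Y_0$ is determined by its germ.
\end{proof}

For the rest of this section, $\Omega=S^4\setminus\Lambda$ where $\Lambda$ is the singular set of $J$ and $\dim\Lambda\le2$. Recall that a closed set of dimension at most $2$ in a connected $4$-manifold has connected dense complement \cite[Chapter IV]{HW}.

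\begin{lem}\label{thin}
Let $P$ be a connected complex surface. Let $\Phi\colon P\to\cp^3$ be holomorphic, of generic rank $2$, and map some non-empty open set into $\sS$. Let $\sC$ be the critical set of $\pi\circ\Phi$. Then one of the following holds.
\begin{enumerate}
\item Uncountably many twistor lines contain the image of an immersed disc in $P$, and $J$ is ruled.
\item $\dim\sC\le2$ and $\Phi(P)\cap\pi^{-1}(\Omega)\subset\sS$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\sC$ is a proper real analytic subset of $P$. Suppose that it has dimension $3$. It then contains a smooth real hypersurface $\Sigma$ along which $\Phi$ is an immersion. Represent the image locally by a homogeneous equation $G=0$, and let $T=\ker dG_Z\subset\cc^4$. Tangency to the fibre means that the function $Z\mapsto dG_Z(jZ)$ vanishes on the cone over $\Sigma$.

Let $\xi\in T$ be a complex tangent vector to this cone. The antilinear part of the derivative of our function in the direction $\xi$ is $dG_Z(j\xi)$, and it must vanish. So $\xi\in T\cap jT$. This space is $j$-invariant, hence of even dimension, and is therefore spanned by $Z$ and $jZ$. Thus the complex tangents of $\Sigma$ are vertical and $\pi\circ\Phi|_\Sigma$ has constant rank one. Its fibres are the discs in case 1, and $J$ is ruled by Lemma~\ref{propagate}.

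If $\dim\sC\le2$ then $P\setminus\sC$ is connected, and the preimage of $\Lambda$ in it has dimension at most $2$. So $(\pi\Phi)^{-1}(\Omega)$ is connected. Its analytic subset $\Phi^{-1}(\sS)$ has interior points, and is therefore all of it.
\end{proof}

If $J$ is not ruled, we can apply this to $F$. By Lemma~\ref{Y}, $(\pi F)^{-1}(\Omega)=\sS$. A point of $Y\setminus\sC$ lying over $\Lambda$ would provide a local extension of $J$. Therefore
\begin{equation}\label{full}
Y\setminus\sS=\sC\quad\hbox{is real analytic of dimension at most }2.
\end{equation}
We regard functions on $S^4$ as functions on $Y$ by means of $\pi\circ F$.

We shall need two more facts. The first is King's theorem \cite{King}: a closed, positive, locally rectifiable current of bidimension $(k,k)$ is a positive holomorphic chain. The second is a form of Stokes' theorem. Let $\beta$ be a smooth $3$-form on $Y$ with $\beta,d\beta\in L^2$, and suppose that some $\eta\in W(Y)$ equals $1$ near the support of $\beta$. Approximating $\eta$ by test functions gives
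\begin{equation}\label{stokes}
\int_Yd\beta=\int_Yd(\eta\beta)=0.
\end{equation}

\begin{prop}\label{remove}
Suppose that $J$ is not ruled. If $\chi$ is a continuous function on $S^4$ and $\chi-c\in W(Y)$ for a constant $c$, then $\chi=c$ on $\Lambda$.
\end{prop}

\begin{proof}
Suppose that $\chi(p)\ne c$ with $p\in\Lambda$. Composing $\chi-c$ with a Lipschitz function that vanishes at $0$, we obtain $\eta\in W(Y)$ equal to $1$ over a ball $U$ about $p$. The part of $Y$ over $U$ then has finite volume, and by \eqref{stokes} it defines a closed current in $\pi^{-1}(U)$. By King's theorem, the closure $X$ of $\sS$ in $\pi^{-1}(U)$ is an analytic surface. It has intersection number one with the fibres, and so with all lines close to $L_p$.

If $L_p\not\subset X$ then each fibre near $L_p$ meets $X$ transversely at a single smooth point. So $J$ extends across $p$, which is impossible.

If $L_p\subset X$, take $y\in\sS$ very close to $L_p$. An open set of the lines joining $y$ to $L_p$ are close to $L_p$. They meet $X$ twice, so they lie in $X$. Hence $\sS$ contains an open piece of a plane and $J$ is ruled, again a contradiction.
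\end{proof}

\section{Ends and pluriharmonic functions}\label{pluri}

In this section, $Y$ is any almost Stein surface and $\omega$ any K\"ahler form on it. Put $d^c=i(\bar\partial-\partial)$ and
\[
E_\omega(u,v)=\int_Ydu\wedge d^cv\wedge\omega=\int_Y\langle du,dv\rangle\,dV,\qquad E_\omega(u)=E_\omega(u,u).
\]
We omit the subscript when possible. The Laplacian $\Delta u$ is the trace of $dd^cu$, and
\begin{equation}\label{MA}
(dd^cu)^2=\big((\Delta u)^2-|dd^cu|^2\big)\,dV.
\end{equation}

\begin{lem}\label{levi}
Let $\vep>0$ and $g\in C_c^\infty(Y)$. The solution $\psi\in W(Y)$ of $(\vep-\Delta)\psi=g$ satisfies $\|dd^c\psi\|\le\|\Delta\psi\|$.
\end{lem}

\begin{proof}
Exhaust $Y\setminus R$ by smooth strictly pseudoconvex open sets $D_k$, and let $\psi_k$ solve the equation on $D_k$ with zero boundary values. Write $\psi_k=br$ near $\partial D_k$, where $r$ is a plurisubharmonic defining function. Then
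\[
\int_{D_k}(dd^c\psi_k)^2=\int_{\partial D_k}d^c\psi_k\wedge dd^c\psi_k=\int_{\partial D_k}b^2\,d^cr\wedge dd^cr\ \ge\ 0.
\]
By \eqref{MA}, $\|dd^c\psi_k\|_{L^2(D_k)}\le\|\vep\psi_k-g\|$, where $\psi_k$ is extended by zero. For the norm $(E(\cdot)+\vep\|\cdot\|^2)^{1/2}$, the $\psi_k$ are the orthogonal projections of $\psi$ to increasing subspaces with dense union. So they converge to $\psi$, and the inequality passes to the limit.
\end{proof}

By a \emph{cut} we mean a smooth function $\chi\colon Y\to[0,1]$ that takes only the values $0$ and $1$ outside a compact set. Let
\[
m(Y,\omega)=\inf\{E(\chi-\psi):\psi\in C_c^\infty(Y)\}.
\]
Let $du$ be the component of $d\chi$ orthogonal to the $L^2$ closure of $dC_c^\infty(Y)$. We call $u$, which is defined up to a constant, the \emph{harmonic part} of $\chi$. It satisfies $E(u)=E(u,\chi)=m(Y,\omega)$.

\begin{prop}\label{ends}
The harmonic part of a cut $\chi$ is pluriharmonic. Moreover, one of the following holds.
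\begin{enumerate}
\item $\chi-c\in W(Y)$ for some constant $c$.
\item There is an almost Stein open set $Y'\subset Y$ on which $\chi$ is a cut with $m(Y',\omega)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\vep>0$, let $\psi_\vep$ minimise $E(\chi-\psi)+\vep\|\psi\|^2$ over $W(Y)$. Denote the minimum by $m_\vep$, and put $u_\vep=\chi-\psi_\vep$. Truncation shows that $0\le u_\vep\le1$, and the Euler--Lagrange equation gives
\[
\Delta u_\vep=-\vep\psi_\vep,\qquad m_\vep=E(u_\vep,\chi).
\]
The form $(dd^cu_\vep)^2-(dd^c\psi_\vep)^2=dd^c\chi\wedge dd^c(\chi-2\psi_\vep)$ has a compactly supported primitive. Lemma~\ref{levi}, with $g=-\Delta\chi$, and \eqref{MA} therefore yield
\begin{equation}\label{key}
\|dd^cu_\vep\|^2\le\|\Delta u_\vep\|^2=\vep^2\|\psi_\vep\|^2\le\vep\,m_\vep.
\end{equation}
As $\vep\to0$ we have $m_\vep\to m(Y,\omega)$, so $du_\vep\to du$ in $L^2$. Hence $dd^cu=0$.

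The ratio $m_\vep/\vep$ increases as $\vep$ decreases. If it is bounded, then $\psi_\vep$ is bounded in $W(Y)$ and $E(u_\vep)\to0$. A weak limit of $\psi_\vep$ then equals $\chi-c$, and we are in case 1. From now on, assume that case 1 fails, so that $m_\vep/\vep\to\infty$.

Choose a compact connected smooth domain $K$ whose interior contains the closure of $\{0<\chi<1\}$. Write $Y\setminus K=Y_+\sqcup Y_-$, with $\chi=1$ on $Y_+$ and $\chi=0$ on $Y_-$. Both sets are non-empty because case 1 fails. Truncating the minimiser on each of them shows that
\begin{equation}\label{maxp}
u_\vep\ge\min_{\partial Y_+}u_\vep\ \hbox{ on }Y_+,\qquad u_\vep\le\max_{\partial Y_-}u_\vep\ \hbox{ on }Y_-.
\end{equation}
Let $a_\vep$ be the oscillation of $u_\vep$ on $K$. Since $m_\vep=-\int(u_\vep-\min_Ku_\vep)\Delta\chi\,dV$, we have $m_\vep\le Ca_\vep$. The functions $v_\vep=(u_\vep-\min_Ku_\vep)/a_\vep$ thus satisfy
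\[
|\Delta v_\vep|\le C\vep/m_\vep\to0,\qquad \|dd^cv_\vep\|^2\le C^2\vep/m_\vep\to0.
\]
Moreover, $v_\vep\ge0$ on $K\cup Y_+$ and $v_\vep\le1$ on $K\cup Y_-$. The interiors of these two sets are connected and cover $Y$, so Harnack's inequality bounds the $v_\vep$ locally uniformly. A subsequence converges to a pluriharmonic function $v$ that maps $K$ onto $[0,1]$ and satisfies \eqref{maxp}.

Let $Y'$ be the component of $\{|v|<2\}$ containing $K$, and suppose that $m(Y',\omega)=0$. Then there are Lipschitz functions $\chi_k\colon Y'\to[0,1]$, each equal to $\chi$ outside a compact set, with $E(\chi_k)\to0$. We may assume that they converge almost everywhere to a constant $c$.

If $c\ne1$, put $b=\max_{\partial Y_-}v$ and $w=(v-b)_+$. The function $w$ is bounded and subharmonic on $Y'$, and it vanishes on $Y_-$. So $(1-\chi_k)^2w$ has compact support in $Y'$. Using it as a test function gives
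\[
\int_{Y'}(1-\chi_k)^2|dw|^2\,dV\le4\int_{Y'}w^2|d\chi_k|^2\,dV\to0.
\]
Hence $w=0$, and $v$ attains its maximum on $Y'$ at a point of $\partial Y_-$. This is impossible since $v$ is not constant. If $c=1$, the same argument applies to $w=(\min_{\partial Y_+}v-v)_+$ with the test function $\chi_k^2w$. We conclude that $m(Y',\omega)>0$.
\end{proof}

\section{The Hartogs alternative}\label{alternative}

A pluriharmonic function is harmonic for every K\"ahler metric. We exploit this by changing the metric in a way that depends on the function.

\begin{prop}\label{lines}
Let $Y$ be an almost Stein surface immersed in $\cp^3$, containing the graph $\sS$ of an OCS $J$ as an open subset. Let $\chi$ be a cut with $d\chi$ supported in $\sS$. If $J$ is not ruled, then $\chi-c\in W(Y)$ for some constant $c$.
\end{prop}

\begin{proof}
Suppose not. Let $Y'$ be given by Proposition~\ref{ends}, and let $u$ be the harmonic part of $\chi$ on $Y'$. Then $\partial u$ is a non-zero holomorphic $1$-form. The tangent lines to the leaves of $\partial u=0$ have Pl\"ucker coordinates
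\[
s_{ab}=(Z_a\,dZ_b-Z_b\,dZ_a)\wedge\partial u\ \in\ H^0\big(Y',K_{Y'}\otimes\sO(2)\big).
\]
These sections vanish simultaneously exactly where $\partial u$ does. Let $D$ be their common divisor. After division by $D$, they define a holomorphic map $\tau\colon Y''\to\cp^5$, where $Y''$ is the complement in $Y'$ of a closed discrete set. Let $\alpha\ge0$ be the pullback by $\tau$ of the Fubini--Study representative of $c_1(\sO(1))$.

We may assume that $\chi$ is a cut on $Y''$. Indeed, only finitely many removed points lie in $\{0<\chi<1\}$. We can compose $\chi$ with a function that passes from $0$ to $1$ within a subinterval of $(0,1)$ avoiding their values. This changes $\chi$ by an element of $C_c^\infty(Y')$. Since points have zero capacity, $u$ is still the harmonic part on $Y''$.

The $2$-form $d\chi\wedge d^cu$ is closed and has compact support in $\sS\cap Y''$. On that set, \eqref{chern} shows that $\alpha$ represents $-c_1(\sO(D))$. Since $d^cu$ vanishes on $D$,
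\begin{equation}\label{flux}
\int d\chi\wedge d^cu\wedge\alpha=-\int_Dd\chi\wedge d^cu=0.
\end{equation}

Let $u'$ be the harmonic part of $\chi$ for the K\"ahler form $\omega+\alpha$ on the almost Stein surface $Y''$. It is pluriharmonic by Proposition~\ref{ends}, hence harmonic for $\omega$. Since $E_\omega\le E_{\omega+\alpha}$, the form $d\chi-du'$ lies in the closure of $dC_c^\infty(Y'')$ for $\omega$ as well. These two properties characterise $du$, so $du'=du$. Using \eqref{flux}, we obtain
\[
E_{\omega+\alpha}(u)=E_{\omega+\alpha}(\chi,u)=E_\omega(\chi,u)=E_\omega(u).
\]
The non-negative form $du\wedge d^cu\wedge\alpha$ therefore vanishes identically. This says that $\tau$ is constant along each leaf, so the leaves are pieces of lines. By Lemma~\ref{propagate}, $J$ is ruled, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hartogs}]
1. Let $\sS$ be the graph over the collar, $\hat M\subset\sS$ the graph over $M$, and $Y$ the surface of Lemma~\ref{Y}. If $\hat M$ does not separate $Y$, replace $Y$ by the infinite cyclic covering dual to $\hat M$, and $\sS$ by one of its lifts. We can then choose a cut that passes from $0$ on one side of $\hat M$ to $1$ on the other within $\sS$. By Proposition~\ref{lines}, $\chi-c\in W(Y)$.

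Let $Y_*$ be a side on which the constant value of $\chi$ differs from $c$. As before, some $\eta\in W(Y)$ equals $1$ on $Y_*$ outside a compact subset of $Y$, and $Y_*$ has finite volume. Let $\beta$ be a smooth $3$-form on $\cp^3$. On $\overline{Y}_*$, split $F^*\beta$ into a part with compact support and a part to which \eqref{stokes} applies. This gives $\int_{Y_*}F^*d\beta=\int_{\hat M}\beta$, with the boundary orientation.

By King's theorem, $F_*[Y_*]$ is a positive holomorphic chain in $\cp^3\setminus\hat M$. Its support contains the part of $\sS$ on one side of $\hat M$, and is the required continuation over the corresponding component of $S^4\setminus M$.

2. If the singular set $\Lambda$ is disconnected, there is a smooth $\chi\colon S^4\to[0,1]$ that equals $0$ near one non-empty part of $\Lambda$ and $1$ near the non-empty remainder. Since $(\pi F)^{-1}(\Omega)=\sS$, it is a cut on $Y$ with $d\chi$ supported in $\sS$. Propositions~\ref{lines} and~\ref{remove} then contradict each other.
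\end{proof}

\section{Families of algebraic curves}\label{families}

In this section we use the reflection principle of Alexander \cite{Alexander} (for curves) and Becker \cite{Becker} (in higher dimensions). It asserts that an analytic subset of $\cp^k\setminus\rp^k$ that has no isolated points and is invariant under conjugation has analytic closure in $\cp^k$.

\begin{prop}\label{chow}
Let $J$ be an OCS on $\Omega=S^4\setminus\Lambda$ with $\dim\Lambda\le1$. If $\sS$ contains germs of uncountably many irreducible algebraic curves, then $J$ is standard. In particular, this is so if $J$ is ruled.
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is the singular set. Fix a degree $n$ shared by uncountably many of the curves, taking $n=1$ if $J$ is ruled. Let $\sZ\subset\cp^k$ be the Chow variety of $1$-cycles of degree $n$ in $\cp^3$. The map $j$ acts on Chow forms as a real structure $\sigma$, which we take to be the conjugation of $\cp^k$. The compact set $\sT$ of sums of twistor lines lies in $\rp^k$. Define the closed set
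\[
B=\{\Gamma\in\sZ:\ |\Gamma|\cap\pi^{-1}(\Omega)\subset\sS\}.
\]

Consider a product $Q=Q_1\times Q_2\Subset\pi^{-1}(\Omega)$ of a disc and a ball in affine coordinates. The cycles that meet $Q$ but miss $\overline Q_1\times\partial Q_2$ form an open subset of $\sZ$. They are branched covers of $Q_1$ depending analytically on the cycle. Those with $|\Gamma|\cap Q\subset\sS$ form an analytic subset $A_Q$ of this open set, defined by the symmetric functions of an equation of $\sS$ along the fibres. Call a component of $A_Q$ \emph{moving} if it has positive dimension and contains a reduced irreducible curve. Its generic member is then also reduced and irreducible. Countably many choices of $Q$ account for all our curves, so a moving component exists.

We claim that either $J$ is standard or every moving component lies in $B$. Through a generic point of such a component passes a non-constant holomorphic disc of irreducible curves $\Gamma_t$. None is a twistor line, since each has a germ in $\sS$. Let $P$ be a resolution of the irreducible surface $\{(t,y):y\in\Gamma_t\}$, and apply Lemma~\ref{thin} to $P\to\cp^3$.

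In case 2 of that lemma, all the $\Gamma_t$ belong to $B$. In case 1, $J$ is ruled, so $n=1$ and $P$ is a $\cp^1$ bundle over the disc. A disc in $P$ that maps into a twistor line $L$ cannot lie in a fibre of $P$. So $\Gamma_t$ meets $L$ for an open set of $t$, and hence for all $t$. Three such lines $L$ are mutually skew, and their common transversals sweep out a non-singular $j$-invariant quadric. Then $J$ is standard. Since $B$ is closed, the claim follows.

Assume therefore that all moving components lie in $B$. Let $V$ be the closure in $\sZ\setminus\sT$ of the set of reduced irreducible curves that are non-isolated points of $B$. A cycle $\Gamma\notin\sT$ projects onto a set containing a piece of surface. As $\dim\Lambda\le1$, the cycle has a point over $\Omega$, and we can choose $Q$ around this point. Near $\Gamma$ we have $B\subset A_Q$, so $V$ coincides there with the union of the moving components of $A_Q$. Thus $V$ is a non-empty analytic subset of $\sZ\setminus\sT$ without isolated points.

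By the reflection principle and Chow's theorem, the closure of $(V\cup\sigma V)\setminus\rp^k$ is algebraic. The union of its cycles is a $j$-invariant algebraic set that contains an open piece of $\sS$. Over $\Omega$ it lies in $\sS\cup j\sS$, so its $2$-dimensional part has degree at most $2$. Hence $\sS$ lies in a plane or in an irreducible $j$-invariant quadric. The latter is non-singular, because $j$ cannot fix a vertex.
\end{proof}

Statement 1 of Theorem~\ref{main} now follows. A non-standard $J$ is not ruled by Proposition~\ref{chow}, so Theorem~\ref{hartogs} applies. The next example shows that the bound $\dim\Lambda\le1$ is sharp.

\begin{exa}\label{cantor}
Let $A$ be a Cantor set of positive area in the upper half-plane $\cc^+$. By a theorem of Uy \cite{Uy}, there is a non-constant bounded Lipschitz function $g$ on $\cc$ that is holomorphic outside $A$. For $I\in\s$, set
\[
f(x+Iy)=x+Iy+\tfrac{\vep}{2}\big((1-Ii)\,g(x+iy)+(1+Ii)\,g(x-iy)\big).
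\]
For small $\vep>0$ this is a bi-Lipschitz homeomorphism of $\hh$. It is slice regular outside $\tilde A=\bigcup_{x+iy\in A}(x+y\s)$. By \cite[Proposition 4.2]{GSS}, it maps $\jj$ to an OCS $J$ outside the disjoint compact sets
\[
\Lambda_1=f(\rr)\cup\{\infty\},\qquad \Lambda_2=f(\tilde A)\cong S^2\times A.
\]
Put $\hat g(v)=\overline{g(\bar v)}$. The graph of $J$ is the disjoint union of the lines
\[
Z_2=(v+\vep g(v))Z_0,\qquad Z_3=(v+\vep\hat g(v))Z_1,\qquad v\in\cc^+\setminus A.
\]
If $J$ were standard, these lines would belong to one ruling of a quadric, so $v+\vep g$ would be a M\"obius transform of $v+\vep\hat g$. Since $\hat g$ is holomorphic on $\cc^+$, the bounded function $g$ would then be entire, which is absurd.

By Proposition~\ref{chow}, the singular set of $J$ must meet $\Lambda_2$. It also meets $\Lambda_1$: for small $y$, the sphere $f(y\s)$ is null-homologous in $S^4\setminus\Lambda_2$, yet its lift is a line. So the singular set is disconnected.
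\end{exa}

\section{Removing a quasicircle}\label{quasi}

A connected singular set admits no useful cuts. We replace them by continuous functions of finite energy for a complete K\"ahler metric on $Y_0$. To estimate this energy we need uniform control of $J$. Let $d(x)$ be the spherical distance from $x$ to $\Lambda$, and $B_r$ the ball $\{|\zeta|<r\}$ in $\cc^2$.

\begin{lem}\label{charts}
There are absolute constants $\kappa,c,C>0$ with the following property. For each $x\in\Omega$ there is a holomorphic chart $e\colon B_1\to\sS$ centred over $x$, given in suitable unitary coordinates by
\[
e(\zeta)=[1,\ a(\zeta),\ r\zeta_1,\ r\zeta_2],\qquad a(0)=0,\quad|a|\le1,\quad r=c\,d(x)\le1.
\]
The map $\pi\circ e$ is $Cd(x)$-Lipschitz, and
\[
B(x,\kappa d(x))\subset\pi e(B_{1/2})\subset\pi e(B_1)\subset B(x,d(x)/10).
\]
\end{lem}

\begin{proof}
In the coordinates \eqref{fibre}, an OCS is a function $a=Z_1/Z_0$ satisfying
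\[
a_{\bar w_2}+a\,a_{w_1}=0,\qquad a_{\bar w_1}-a\,a_{w_2}=0,
\]
see \cite{SV}. Differentiating these equations shows that $a$ is harmonic. A Lipschitz bound on $J$ thus gives interior bounds on all its derivatives.

The rescaling argument of Zalcman and Brody now shows that $|\nabla J(0)|$ is universally bounded for structures defined near the closed unit ball of $\hh$. For otherwise, take a sequence violating this, and rescale each term at a point maximising $(1-|w|)|\nabla J(w)|$. We obtain structures on arbitrarily large balls with $|\nabla J|\le2$ and $|\nabla J(0)|=1$. A subsequence converges to a non-constant OCS on $\hh$, contrary to Wood's theorem. Hence $|\nabla J|\le C/d$ on $\Omega$.

The group $Sp(2)$ acts transitively on $\cp^3$ by unitary maps covering isometries of $S^4$. So we may assume that $x=0$ and $a(0)=0$. On a ball whose radius is a small fixed multiple of $d(x)$, both $|a|$ and $|w||\nabla a|$ are small. The holomorphic functions $(w_1-a\bar w_2,\ w_2+a\bar w_1)$ then form a chart with differential close to the identity. We take them to be $r\zeta$.
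\end{proof}

\begin{lem}\label{volume}
Every bounded, compactly supported $W^{1,2}$ function $\psi$ on $\sS$ satisfies
\[
\int_\sS\psi^2\,\omega^2\le C\big(E_\omega(\psi)+\sup\psi^2\big).
\]
\end{lem}

\begin{proof}
Let $\omega_J$ be the fundamental form of $J$ for the round metric, and define the Lee form by $d\omega_J=-2\theta\wedge\omega_J$. The conformal scalar curvature of a Hermitian surface equals $\mathrm{scal}+6(d^*\theta-|\theta|^2)$, and it is a component of the Weyl tensor \cite{AG}. On $S^4$ we thus have $d^*\theta=|\theta|^2-2$. Multiplying by $\psi^2$ and integrating gives
\[
\int_\Omega\psi^2|\theta|^2\le4\int_\Omega\big(\psi^2+|d\psi|^2\big)
\]
in the round metric. Since $\nabla J$ is complex linear with values in a complex line, the volume density of the graph is at most $C(1+|\nabla J|^2)$. On a Hermitian surface, $|\nabla J|$ is a constant multiple of $|\theta|$. Finally $\omega\ge\omega_J$ on $\sS$, so $\int_\Omega|d\psi|^2\le E_\omega(\psi)$.
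\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, statement 2]
By Proposition~\ref{chow}, $J$ is not ruled. Suppose that $\overline{\dim}_B\,h(U\cap\Lambda)<s<2$. We derive a contradiction in four steps.

\smallskip\noindent\emph{Step 1: a function on $S^4$.}
As $\Lambda$ has more than one point, there is a Lipschitz function $\lambda$, compactly supported in $h(U)$, that is not constant on $h(\Lambda)$. By the Vitali covering lemma, we can choose points $x_i\in\Omega$, with $d_i=d(x_i)$, such that the balls $B(x_i,\kappa d_i/10)$ are disjoint and the balls $B(x_i,\kappa d_i/2)$ cover $\Omega$. Let $o_i$ be the oscillation of $\lambda\circ h$ on $B(x_i,d_i/2)$. We claim that
\begin{equation}\label{sum}
\sum_io_i^2\,(1+|\log d_i|)<\infty.
\end{equation}

The map $h$ is quasisymmetric and H\"older continuous \cite[Chapter 11]{Hei}. Let $d_i'$ be the distance from $h(x_i)$ to $h(\Lambda)$. Quasisymmetry gives $o_i\le Cd_i'$, and shows that the balls $B(h(x_i),d_i'/C)$ are disjoint. If $o_i\ne0$ and $d_i'$ is small, such a ball lies within $Cd_i'$ of $h(U\cap\Lambda)$. So there are $O(2^{ks})$ indices with $o_i\ne0$ and $2^{-k}\le d_i'<2^{1-k}$. For these, H\"older continuity gives $|\log d_i|=O(1+|k|)$. Since $s<2$, \eqref{sum} follows.

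Take a partition of unity $\{\rho_i\}$ on $\Omega$ subordinate to the balls $B(x_i,\kappa d_i)$, with $|d\rho_i|\le C/d_i$. Put $\chi=\sum_i\lambda(h(x_i))\rho_i$ on $\Omega$, and $\chi=\lambda\circ h$ on $\Lambda$. Then $\chi$ is continuous on $S^4$ and non-constant on $\Lambda$. In the chart $e_i$ of Lemma~\ref{charts} at $x_i$, it satisfies
\begin{equation}\label{osc}
|d(\chi\circ e_i)|\le Co_i.
\end{equation}

\smallskip\noindent\emph{Step 2: a complete metric.}
We first choose the coordinates $X_0,\dots,X_3$ that define $Y$. Express the lift $Z=(1,a,r\zeta_1,r\zeta_2)$ of $e_i$ in these coordinates, write $X'=(X_0,X_1,X_2)$, and put
\[
t_i=X_0\det\big(X',\ \partial X'/\partial\zeta_1,\ \partial X'/\partial\zeta_2\big).
\]
This is an equation of $R$ in the chart $e_i$. At the origin it is the product of a component of the unit vector $Z$ and a component of $Z\wedge\partial_1Z\wedge\partial_2Z$, whose norm lies between $r^2$ and $C$. The average of $\big|\log|t_i(0)|\big|$ over all unitary coordinate systems is therefore at most $C(1+|\log d_i|)$. By \eqref{sum}, we can fix coordinates for which no $t_i(0)$ vanishes and
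\begin{equation}\label{sum2}
\sum_io_i^2\big(1+\big|\log|t_i(0)|\big|\big)<\infty.
\end{equation}

By Richberg's theorem \cite{Richberg}, there is a smooth plurisubharmonic function $\phi_1$ on $Y_0$ within $1$ of the continuous strictly plurisubharmonic function $3+\log^+(1/\delta)+\log(1+|z|^2)$. Put $\phi=\phi_1+\log(1+|z|^2)\ge2$ and
\[
\hat\omega=\omega+dd^c(\phi-\log\phi)\ \ge\ \omega+\tfrac12dd^c\log(1+|z|^2)+\frac{d\phi\wedge d^c\phi}{\phi^2}.
\]
Along a path of finite $\hat\omega$-length, $\phi$ is bounded, and hence so are $|z|$ and $1/\delta$. The projection of the path to $\cc^2$ then has finite length, and the path converges in $Y_0$. Thus $\hat\omega$ is complete.

\smallskip\noindent\emph{Step 3: the energy of $\chi$.}
The derivatives of $Z$ are bounded on $B_{7/8}$, uniformly in $i$. At a point of $B_{3/4}\setminus R$, both $|X_0|$ and the modulus of the Jacobian of $z$ are therefore at least $|t_i|/C$. On a ball of radius $|t_i|/C$ about this point, the $C^2$ norm of $z$ is at most $C|t_i|^{-3}$. The inverse function theorem now bounds $\delta$ below by a constant times a fixed power of $|t_i|$. So, with $C$ and $N$ independent of $i$,
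\[
0\le\phi-\log\phi\le C-N\log|t_i|\qquad\hbox{on }B_{3/4}\setminus R.
\]
The function $\phi-\log\phi+N\log|t_i|$ is bounded above by $C$, so it extends plurisubharmonically to $B_{3/4}$. Its value at the origin is at least $N\log|t_i(0)|$. By Jensen's formula,
\[
\int_{B_{1/2}\setminus R}\hat\omega\wedge dd^c|\zeta|^2\le C\big(1+\big|\log|t_i(0)|\big|\big).
\]
The sets $e_i(B_{1/2})$ cover $\sS$. In view of \eqref{osc} and \eqref{sum2}, $\chi$ has finite $\hat\omega$-energy on $\sS\setminus R$. By \eqref{full}, the rest of $Y_0$ has zero capacity. Hence $\chi\in W^{1,2}_{\rm loc}(Y_0)$ and $E_{\hat\omega}(\chi)<\infty$.

\smallskip\noindent\emph{Step 4: the harmonic part of $\chi$.}
Choose compactly supported functions $\psi_k$ on $Y_0$ forming a minimising sequence for $E_{\hat\omega}(\chi-\psi_k)$. After truncating and passing to a subsequence, they are uniformly bounded, and $\chi-\psi_k$ converges almost everywhere to a bounded harmonic function $u$ of finite energy. On a complete K\"ahler manifold, the complex structure preserves $L^2$ harmonic forms, and such forms are closed. So $u$ is pluriharmonic (cf.\ \cite{Gromov,Li}). Being bounded, it extends across $R$.

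Suppose that $u$ is a constant $c$. The $\psi_k$ have bounded $\omega$-energy because $\omega\le\hat\omega$. Lemma~\ref{volume} applies to them, since $Y\setminus\sS$ has zero capacity. So they are bounded in $W(Y)$, and $\chi-c\in W(Y)$. This contradicts Proposition~\ref{remove}.

Thus $u$ is not constant. Since $\dim\Lambda\le1$, Alexander duality gives $H^1(\Omega,\rr)=0$. Hence $u=\mathrm{Re}\,f$ for a holomorphic function $f$ on $\sS$. By \eqref{full}, $Y\setminus\sS$ separates no connected open set, so $f$ extends to $Y$. The coarea formula gives
\[
\int_\cc\Big(\int_{Y_0\cap f^{-1}(t)}\hat\omega\Big)\,dA(t)=E_{\hat\omega}(u)<\infty.
\]
For almost every $t$, the level set is therefore a smooth closed complex curve of finite area in the complete manifold $Y_0$. Cutting off by functions whose gradients tend uniformly to zero, we see that its image under $F$ is a closed current in $\cp^3$. By the theorems of King and Chow, this current is an algebraic cycle.

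A given algebraic curve meets $\sS$ in countably many components, so it accounts for only countably many values $t\in f(\sS\setminus R)$. Consequently $\sS$ contains germs of uncountably many algebraic curves. By Proposition~\ref{chow}, $J$ is standard, which is the desired contradiction.
\end{proof}

In conclusion, a singular set of topological dimension at most one is a point, a round circle, or a continuum no open piece of which can be deformed quasiconformally to have box dimension less than $2$. Quasiconformality was used only to obtain \eqref{sum}. We do not know whether the second part of Corollary~\ref{liou} holds for every Jordan curve.

\begin{thebibliography}{99}

\bibitem{Alexander} H.~Alexander, Continuing $1$-dimensional subvarieties, Math. Ann. 191 (1971), 143--144.

\bibitem{AG} V.~Apostolov, P.~Gauduchon, Selfdual Einstein Hermitian four-manifolds, Ann. Sc. Norm. Super. Pisa (5) 1 (2002), 203--243.

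\bibitem{Becker} J.~Becker, Continuing analytic sets across $\rr^n$, Math. Ann. 195 (1971), 103--106.

\bibitem{BP} M.~Bourdon, H.~Pajot, Cohomologie $\ell_p$ et espaces de Besov, J. Reine Angew. Math. 558 (2003), 85--108.

\bibitem{DH} P.~Dolbeault, G.~Henkin, Cha\^{\i}nes holomorphes de bord donn\'e dans $\cp^n$, Bull. Soc. Math. France 125 (1997), 383--445.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{GV} F.~W.~Gehring, J.~V\"ais\"al\"a, Hausdorff dimension and quasiconformal mappings, J. London Math. Soc. (2) 6 (1973), 504--512.

\bibitem{GSS} G.~Gentili, S.~Salamon, C.~Stoppato, Twistor transforms of quaternionic functions and orthogonal complex structures, J. Eur. Math. Soc. 16 (2014), 2323--2353.

\bibitem{Gromov} M.~Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, J. Differential Geom. 33 (1991), 263--292.

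\bibitem{HL} F.~R.~Harvey, H.~B.~Lawson, On boundaries of complex analytic varieties I, Ann. of Math. 102 (1975), 223--290.

\bibitem{HL2} F.~R.~Harvey, H.~B.~Lawson, Boundaries of varieties in projective manifolds, J. Geom. Anal. 14 (2004), 673--695.

\bibitem{Hei} J.~Heinonen, Lectures on Analysis on Metric Spaces, Springer, 2001.

\bibitem{Hor} L.~H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{HW} W.~Hurewicz, H.~Wallman, Dimension Theory, Princeton Univ. Press, 1941.

\bibitem{King} J.~R.~King, The currents defined by analytic varieties, Acta Math. 127 (1971), 185--220.

\bibitem{KR} J.~J.~Kohn, H.~Rossi, On the extension of holomorphic functions from the boundary of a complex manifold, Ann. of Math. 81 (1965), 451--472.

\bibitem{Li} P.~Li, On the structure of complete K\"ahler manifolds with nonnegative curvature near infinity, Invent. Math. 99 (1990), 579--600.

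\bibitem{NR} T.~Napier, M.~Ramachandran, Structure theorems for complete K\"ahler manifolds and applications to theorems of Lefschetz type, Geom. Funct. Anal. 5 (1995), 809--851.

\bibitem{Uy} Nguyen Xuan Uy, Removable sets of analytic functions satisfying a Lipschitz condition, Ark. Mat. 17 (1979), 19--27.

\bibitem{Richberg} R.~Richberg, Stetige streng pseudokonvexe Funktionen, Math. Ann. 175 (1968), 257--286.

\bibitem{SV} S.~Salamon, J.~Viaclovsky, Orthogonal complex structures on domains in $\rr^4$, Math. Ann. 343 (2009), 853--899.

\bibitem{Wood} J.~C.~Wood, Harmonic morphisms and Hermitian structures on Einstein $4$-manifolds, Internat. J. Math. 3 (1992), 415--439.

\end{thebibliography}

\end{document}
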